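\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\K{{\mathcal K}}
\def\D{{\mathcal D}}
\def\W{{\mathcal W}}
\def\dv{{\mathsf d}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\ord{\operatorname{ord}}

\begin{document}

\title{Darboux and B\"acklund transformations of evolution equations in 3+1 and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scalar evolution equations of any order $n\ge2$ in $d\ge3$ space variables, with a nondegenerate symbol, are considered. After a contact transformation, every irreducible B\"acklund transformation of such an equation is a linear system for its unknown. A B\"acklund transformation involves at most $n$ arbitrary functions of $d-1$ variables unless the equation is contact equivalent to a linear one, and this bound is sharp. Darboux-type rules of the kind found by Rudnev, Yurov and Yurov exist only for linearizable equations. Their 3+1 dimensional Burgers equation is linearized, and all such rules for its auxiliary equation are listed.
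\end{abstract}

\subsection*{1. Introduction}

In one space variable, nonlinear evolution equations are connected by many nonlinear, non-invertible transformations. The Cole--Hopf substitution $w=-2\theta_x/\theta$ (\cite{C}, \cite{H}) takes the heat equation to the Burgers equation $w_t+ww_x=w_{xx}$. The Miura map and the Darboux transformation of the KdV equation are further examples. See \cite{So}, \cite{MSS} for the theory of such substitutions, and \cite{IM} for obstructions to B\"acklund transformations in 1+1 dimensions.

Rudnev, Yurov and Yurov \cite{RYY} proposed a 3+1 dimensional analog. Their equation is
\begin{equation}\label{ryy}
u_t+Q(\partial u)=p(\partial)u,
\end{equation}
where $\partial=(\partial_x,\partial_y,\partial_z)$ and
\[
Q(\xi)=a_1\xi_1^2+a_2\xi_3^2+b_1\xi_1\xi_2+b_2\xi_1\xi_3,\qquad
p(\xi)=Q(\xi)+\rho\xi_1+\mu\xi_2+\lambda\xi_3 .
\]
Their main theorem says that if $u$ solves (\ref{ryy}) and $\psi_t=p(\partial)\psi-2Q(\partial u,\partial\psi)$, then
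\begin{equation}\label{rule}
\tilde u=u-\log\left((\partial_x-u_x)^{\alpha_1}(\partial_y-u_y)^{\alpha_2}(\partial_z-u_z)^{\alpha_3}\psi\right)
\end{equation}
solves (\ref{ryy}) too. They also state that the Cole--Hopf substitution does not linearize (\ref{ryy}).

This raises the question of which multidimensional equations have such transformations. The general results known to us stop short of an answer. Marvan's nonexistence theorem \cite{Ma} concerns zero-curvature representations by finite matrices, whereas $\psi$ above depends on arbitrary functions. The obstruction of Zakharov and Schulman \cite{ZS} is perturbative and concerns integrals of motion. Anderson and Fels \cite{AF} construct B\"acklund transformations from given symmetry groups, and the linearization criterion of Kumei and Bluman \cite{KB} also takes the symmetries as given.

Here we go the other way and produce symmetries from an arbitrary transformation. For every scalar evolution equation with a nondegenerate symbol we prove the following.
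\begin{enumerate}
\item Up to a contact transformation, every irreducible B\"acklund transformation is linear in the unknown. Every differential substitution is a linear operator, up to contact transformations.
\item If a B\"acklund transformation involves $k$ functions of $d-1$ variables, the equation has an abelian symmetry group at least as large. If $k$ exceeds the order of the equation, the equation is contact linearizable.
\item Any rule of the type (\ref{rule}), with any linear auxiliary evolution system, forces contact linearizability.
\end{enumerate}
In particular the statement of \cite{RYY} on non-linearizability has to be corrected; see Example 4.1.

Three ideas are borrowed. Pseudo-differential operators are applied to linearized equations as in the symmetry approach \cite{MSS}. Lemma \ref{tensor} is a variable coefficient form of the non-resonance argument of \cite{ZS}. The passage from commuting symmetries to linear variables follows \cite{KB}.

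\subsection*{2. General result}

Consider the equation
\begin{equation}\label{E}
u_t=F(t,x,u_\alpha),\qquad x=(x^1,\dots,x^d),\quad u_\alpha=\partial_x^\alpha u,\quad |\alpha|\le n,
\end{equation}
of order $n\ge2$. All functions are real or complex analytic, and all statements are local, near generic points. Contact transformations act on $(x,u,\partial u)$; they may depend on $t$, and leave $t$ fixed. Linear equations may be inhomogeneous. Put $F_\alpha=\partial F/\partial u_\alpha$, $F_{\alpha\beta}=\partial F_\alpha/\partial u_\beta$ and
\[
\ell=\sum F_\alpha D^\alpha,\qquad P(\xi)=\sum_{|\alpha|=n}F_\alpha\xi^\alpha .
\]
Call (\ref{E}) {\em nondegenerate} if the set $\partial_\xi P=0$ has codimension at least three, over the algebraic closure of the field of coefficients. This requires $d\ge3$, and then holds for a generic form $P$. For $n=2$ it means that $P$ has rank at least three. For (\ref{ryy}) it means $a_2b_1\ne0$.

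We use the notion of B\"acklund transformation from \cite{KV}, allowing infinitely many nonlocal variables. A {\em system} is a countable product of intervals or discs, with commuting vector fields $D_t,D_1,\dots,D_d$ dual to functions $t,x^1,\dots,x^d$. Each function depends on finitely many coordinates. Let $\K$ be the field of quotients of functions, $\D=\K[D_1,\dots,D_d]$ and $\D^+=\D[D_t]$. Let $\D_s\subset\D$ consist of the operators of order at most $s$. The 1-forms over $\K$ vanishing on $D_t$ and all $D_i$ make up a $\D^+$-module $\Omega$ under Lie derivation. The derivation
\[
\dv:\K\to\Omega,\qquad \dv f=df-D_tf\,dt-\sum D_if\,dx^i,
\]
commutes with $D_t$ and $D_i$. A {\em generic solution} of (\ref{E}) is a function $u$ with $D_tu=F(t,x,D^\alpha u)$ such that $t,x$ and all $D^\alpha u$ are functionally independent. Then $\omega=\dv u$ satisfies $D_t\omega=\ell\omega$, and $M=\D\omega$ is free.

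Let $m$ be an element of a $\D$-module. Define $\deg m$ as the degree of the greatest common divisor of the principal symbols of the nonzero operators annihilating $m$. If there are none, $\deg m=\infty$. Otherwise the Hilbert function of the ideal of symbols gives
\begin{equation}\label{hilb}
\dim_\K\D_sm=\deg m\cdot\frac{s^{d-1}}{(d-1)!}+O(s^{d-2}).
\end{equation}
This is the number of Taylor coefficients of $\deg m$ functions of $d-1$ variables, and we always count arbitrary functions in this sense.

A {\em B\"acklund transformation} of (\ref{E}) is a system carrying a generic solution $u$ of (\ref{E}) and a generic solution $v$ of some scalar evolution equation $v_t=G$, such that $M\cap\tilde M\ne0$. Here $v$ may have its own space variables $\tilde x^1,\dots,\tilde x^d$, with $\det(D_i\tilde x^j)\ne0$, and tildes mark the objects attached to $v$. The condition says that $u$ and $v$ are differentially related. The {\em degree} $k$ of the transformation is the degree of $\omega$ in $\Omega/\tilde M$. Thus, given $v$, the solution $u$ depends on $k$ functions of $d-1$ variables.

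The transformation is {\em irreducible} if every nonzero element of $\Omega$ has a nonzero $\D$-multiple in $M$, and this persists when the domain is shrunk. This excludes auxiliary variables and parameters which vary independently of $u$. A {\em differential substitution} is the case in which $\tilde x,v$ are functions of $t,x,u_\alpha$. Then $\Omega=M$, so it is irreducible, and $\tilde\omega=A\omega$ with $\ord A=k$.

\begin{theorem}\label{main}
Let equation (\ref{E}) be nondegenerate. After a contact transformation, which depends only on the equation, the following holds.

\smallskip\noindent
{\rm(a)} The equation is invariant under $u\to u+h$ for all $h$ in a linear space $\h$ of functions of $t,x$. It has the form
\begin{equation}\label{nf}
u_t=L_0u+f(t,x,L_1u,\dots,L_ru),
\end{equation}
where the $L_j(t,x,\partial_x)$ are linear operators of order at most $n$ and $L_1,\dots,L_r$ annihilate $\h$. If there is a B\"acklund transformation of degree $k$, then $\h$ depends on at least $k$ functions of $d-1$ variables.

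\smallskip\noindent
{\rm(b)} In every irreducible B\"acklund transformation the relation between $u$ and $v$ has the form
\begin{equation}\label{bt}
x=X[v],\qquad \Lambda_j(t,x,\partial_x)\,u=W_j[v],
\end{equation}
with finitely many linear operators $\Lambda_j$. Here $X$ and $W_j$ are functions of $t,\tilde x$ and finitely many derivatives of $v$.

\smallskip\noindent
{\rm(c)} The equation is linear if any one of the following exists:
\begin{enumerate}
\item[\rm(i)] a B\"acklund transformation of degree $k>n$;
\item[\rm(ii)] a B\"acklund transformation to a linear equation;
\item[\rm(iii)] a linear evolution system $\psi_t={\bf A}[u]\psi$, of any size and order, and a differential function $\tilde u=\Phi[u,\psi]$ which actually depends on $\psi$ and solves (\ref{E}) by virtue of (\ref{E}) and this system.
\end{enumerate}
\end{theorem}

The symmetries come from the next proposition. Call $m$ {\em thin} if $\deg m=0$, and call a module {\em clean} if it has no nonzero thin elements. Fix any system carrying a generic solution of (\ref{E}). An element $\varphi$ of a clean $\D^+$-module $N$ is {\em admissible} if
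\begin{equation}\label{adm}
D_t\varphi=\ell\varphi,\qquad
\ell'\varphi:=\sum F_{\alpha\beta}(D^\alpha\varphi)D^\beta=[D_t-\ell,\,Z]
\end{equation}
for some operator $Z=z^0+\sum z^iD_i$ with coefficients in $N$.

\begin{proposition}\label{prop}
A nondegenerate equation (\ref{E}) has an abelian Lie algebra $\g$ of contact symmetries, with generating functions $Y(t,x,u,\partial u)$, such that on any such system every operator in $\D$ annihilating $\g$ annihilates all admissible elements.
\end{proposition}

Two consequences of the theorem deserve a separate statement.

\begin{corollary}\label{cor}
Let (\ref{E}) be nondegenerate.

\noindent{\rm(a)} Up to contact transformations of the two equations, every differential substitution is $\tilde x=x$, $v=\Lambda(t,x,\partial_x)u$ with $\Lambda$ linear. Moreover $\ord\Lambda\le n$ unless (\ref{E}) is contact linearizable.

\noindent{\rm(b)} If the local contact symmetry algebras of both equations are finite dimensional, every irreducible B\"acklund transformation between them is a contact transformation.
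\end{corollary}

\subsection*{3. Proof of Theorem \ref{main}}

Nondegeneracy is used only through the following fact.
\begin{quote}
$(*)$ If $C_1,C_2$ are irreducible cones of dimension at least $d-1$, then neither $\eta\cdot\partial_\xi P(\xi)$ nor $P(\xi+\eta)-P(\xi)-P(\eta)$ vanishes for all $\xi\in C_1$, $\eta\in C_2$.
\end{quote}
Indeed, the span of $C_2$ contains a hyperplane. If the first polynomial vanished, one more equation on $C_1$ would give $\partial_\xi P=0$ on a set of dimension at least $d-2$. If the second vanished, so would its part linear in $\eta$, which is the first.

The ring $\D$ is a Noetherian domain, so any two nonzero operators have a nonzero common left multiple. In a $\D^+$-module $N$ we have $\dim\D_sD_tm\le2\dim\D_sm$. Hence, by (\ref{hilb}), the $\D$-torsion elements and the thin elements form $\D^+$-submodules. Write $N^\flat$ for the quotient by the thin elements. If $Am$ is thin and $q$ is an irreducible form, then $BAm=0$ for some $B$ with symbol prime to $q$. So passing to $N^\flat$ preserves degrees, and $N^\flat$ is clean.

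Let $\Psi(N)$ consist of the formal series $\sum_{j\le j_0}z_j$ with $z_j\in N\otimes\K(\xi)$ homogeneous of degree $j$. Tensor products are over $\K$. The usual composition $ab=\sum\frac1{\alpha!}\partial_\xi^\alpha a\cdot D^\alpha b$ makes $\Psi=\Psi(\K)$ a skew field containing $\D$, and makes $\Psi(N)$ a bimodule over it. The polynomial series form the space $N[D]$ of differential operators with coefficients in $N$. It is torsion free as a left $\D$-module. Put
\[
\delta Z=[D_t-\ell,Z]=Z_t+Z\ell-\ell Z,
\]
where $Z_t$ is obtained by applying $D_t$ to the coefficients. We identify $N[D]$ with $N\otimes M$ by $mD^\alpha\mapsto m\otimes D^\alpha\omega$. Then $\delta$ becomes the action of $D_t-\ell$ on the tensor product.

\begin{lemma}\label{refl}
{\rm(a)} Let $Z\in\Psi(N)$, and let $A_jZ\in N[D]$ for nonzero $A_j\in\D$ whose symbols have no common factor. Then $Z\in N[D]$.

\noindent{\rm(b)} If $N$ is clean and $\deg m=\infty$, then $N/\D m$ is clean.
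\end{lemma}

{\em Proof.} (a) Otherwise, after subtracting an element of $N[D]$, the leading term of $Z$ is not polynomial. But its denominator divides the symbols of all the $A_j$.

(b) Let $A_je=B_jm$ with such $A_j$. Taking common multiples shows that $C=A_j^{-1}B_j$ does not depend on $j$. By (a), $C\in\D$. All the $A_j$ annihilate $e-Cm$, so $e=Cm$. $\Box$

\begin{lemma}\label{kill}
Let $N$ be clean and $0\ne Z\in\Psi(N)$. Then $\delta Z\neq0$ and $\ord\delta Z=\ord Z+n-1$. If $\delta Z\in N[D]$, then $Z\in N[D]$.
\end{lemma}

{\em Proof.} If $z$ is the leading term of $Z$, the term of $\delta Z$ of degree $\ord Z+n-1$ is $-Hz$, where
\[
H=\sum_i\left(P_{\xi_i}D_i-(D_iP)\,\partial_{\xi_i}\right).
\]
As before we may subtract polynomial leading terms. So it suffices to show that $z$ is polynomial if $Hz$ is, and that $z=0$ if $Hz=0$.

Let $Hz$ be polynomial and write $z=z_0/f$ in lowest terms. From $Hz_0=fHz+(Hf/f)z_0$ we see that $c=Hf/f$ is a polynomial. Hence every irreducible factor $q$ of $f$ divides $Hq$, and
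\begin{equation}\label{cong}
Hz_0\equiv cz_0\pmod q .
\end{equation}
If $z$ is polynomial and $Hz=0$, then (\ref{cong}) holds with $z_0=z$ and $q=c=0$. In both cases we must show that $z_0\equiv0\pmod q$.

Write $z_0\equiv\sum m_ae_a(\xi)$ with $m_a\in N$ and polynomials $e_a$ linearly independent modulo $q$. This sum also satisfies (\ref{cong}), because $q$ divides $Hq$. Filter $\sum\D m_a$ by the order of the operators, and let $\Gamma$ be the associated graded module over $\K[\eta]$, where $\eta_i$ is the symbol of $D_i$. The first order part of (\ref{cong}) reads
\[
(\eta\cdot\partial_\xi P)\sum\bar m_a\otimes e_a=0\quad\mbox{in }\ \Gamma\otimes\K[\xi]/(q).
\]
Suppose some $m_a\neq0$. It is not thin, so the support of $\Gamma$ contains a homogeneous prime of height at most one. Let $\kappa$ be its residue field. The $\bar m_a$ span the nonzero space $\Gamma\otimes_{\K[\eta]}\kappa$. So $\eta\cdot\partial_\xi P$ annihilates a nonzero element of a free module over the reduced ring $\kappa[\xi]/(q)$. It therefore vanishes on an irreducible component, contrary to $(*)$. $\Box$

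\medskip
Since $\ell'\varphi$ is a differential operator of order at most $n$, the lemma shows that any $Z\in\Psi(N)$ may be allowed in (\ref{adm}).

\begin{lemma}\label{tensor}
If $N_1,N_2$ are clean $\D^+$-modules, $b\in N_1\otimes N_2$ and $D_tb=\ell b$, then $b=0$.
\end{lemma}

{\em Proof.} Give $D_t$ weight $n$, so that ${\rm gr}\,\D^+=\K[\tau,\xi]$. A finitely generated module is {\em pure} if all its nonzero submodules have the same dimension. We use the theorem that a pure module over a positively filtered ring, whose graded ring is a polynomial ring over a field, has a good filtration with pure graded module (\cite[Appendix IV]{Bj}; see also \cite[3.5.1]{MN}).

Suppose $b\ne0$. We may take the $N_i$ finitely generated. Their nonzero submodules have dimension at least $d-1$. Filter each $N_i$ by its largest submodules of dimension at most $e$, for $e=d-1,d,d+1$, and pass to successive quotients in which $b$ survives. We may thus assume that the $N_i$ are pure of dimension at least $d-1$, and choose filtrations as in the theorem.

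The leading term of $b$ in ${\rm gr}\,N_1\otimes{\rm gr}\,N_2$ is annihilated by $\tau_1+\tau_2-P(\xi+\eta)$. The factors have no embedded primes, so neither has their tensor product over $\K$. Hence this polynomial vanishes on a product $C_1\times C_2$ of irreducible components of the supports. Both are weighted cones and contain the origin, so both lie in the graph $\tau=P(\xi)$. Their projections to the $\xi$-space contradict $(*)$. $\Box$

\medskip
For the next lemma assume that every nonzero element of $\Omega$ has a nonzero multiple in $M$. Sending $\vartheta$ to $A^{-1}B$ whenever $A\vartheta=B\omega$, $A\ne0$, embeds $\Omega$ in $\Psi$, and so $N\otimes\Omega$ in $\Psi(N)$. The action of $D_t$ becomes $Z\mapsto Z_t+Z\ell$. For $B=\sum b_\alpha D^\alpha$ and $m\in N$ put $B'm=\sum D^\alpha m\otimes\dv b_\alpha$. This agrees with the notation $\ell'\varphi$.

\begin{lemma}\label{conn}
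Under this assumption, on every $\D^+$-module $N$ which is torsion over $\D$ there is an additive map $\nabla:N\to\Psi(N)$ with
\begin{equation}\label{nabla}
\nabla(Bm)=B\,\nabla m+B'm,\qquad \nabla(D_tm)=(\nabla m)_t+(\nabla m)\ell .
\end{equation}
In particular, $D_t\varphi=\ell\varphi$ implies $\delta\nabla\varphi=\ell'\varphi$.
\end{lemma}

{\em Proof.} Since $\dv$ is a derivation commuting with $D_t$ and $D_i$, the formulae
\[
B(m,Z)=(Bm,BZ+B'm),\qquad D_t(m,Z)=(D_tm,Z_t+Z\ell)
\]
make $N\oplus\Psi(N)$ a $\D^+$-module. Its torsion submodule projects injectively to $N$, because $\Psi(N)$ is torsion free. The projection is onto: if $Am=0$, then $A$ annihilates $(m,-A^{-1}A'm)$. Write the inverse map as $m\mapsto(m,\nabla m)$. $\Box$

\medskip\noindent
{\bf Proof of Proposition \ref{prop}.} We work on the equation itself, with coordinates $t,x,u_\alpha$. Here $\Omega=M$, and we denote the field by $\K_0$. Let $U$ be the $\D^+$-module with generators $\phi,z^0,\dots,z^d$ and relations (\ref{adm}) for $\varphi=\phi$. Put $N=U^\flat$. Homomorphisms and extensions of the field take thin elements to thin elements. So every admissible element, on any system, is the image of $\phi$ under a homomorphism defined on $N$. In $(N/\D\phi)^\flat$ we have $\delta Z=0$, hence $Z=0$ by Lemma \ref{kill}. Thus all elements of $N/\D\phi$ are thin.

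{\em Step 1. There is a map $\nabla:N\to N[D]$ satisfying (\ref{nabla}) and $\nabla\phi=Z$.}
If $\deg\phi=\infty$, then $N=\D\phi$ by Lemma \ref{refl}(b). Put $\nabla(B\phi)=BZ+B'\phi$; the second identity in (\ref{nabla}) follows from (\ref{adm}). If $\deg\phi<\infty$, then $N$ is torsion, and we take $\nabla$ from Lemma \ref{conn}. As $\delta$ is injective, $\nabla\phi=Z$, so $\nabla$ maps $\D\phi$ into $N[D]$. For any $m\in N$ there are $A_j$ with coprime symbols and $A_jm\in\D\phi$. Then $A_j\nabla m=\nabla(A_jm)-A_j'm\in N[D]$, and Lemma \ref{refl}(a) applies.

{\em Step 2. Flatness.} Write $\nabla m=\sum\nabla_\alpha m\otimes\dv u_\alpha$, a finite sum. By (\ref{nabla}), $\nabla$ is a connection in the variables $u_\alpha$ which commutes with $D_t$ and $D_i$. So its curvature $\nabla^2:N\to N\otimes\Lambda^2M$ is $\D^+$-linear. The element $\nabla^2\phi\in(N\otimes M)[D]$ is therefore annihilated by $\delta$. The module $N\otimes M$ is torsion free, so $\nabla^2\phi=0$ by Lemma \ref{kill}. Now $\nabla^2$ maps the torsion module $N/\D\phi$ to a torsion free one, and hence vanishes. It follows that the rules
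\[
\partial_{u_\alpha}=\nabla_\alpha,\qquad
\partial_{x^i}=D_i-\sum (D_iu_\alpha)\nabla_\alpha,\qquad
\partial_t=D_t-\sum(D^\alpha F)\nabla_\alpha
\]
define commuting actions of all the coordinate vector fields on $N$. Since $Z$ has order at most one, $\partial_{u_\alpha}\phi=0$ for $|\alpha|\ge2$.

{\em Step 3. Integration.} Let $\K_1\subset\K_0$ be the field of functions of $t,x,u,\partial u$, and $\W$ the ring of linear differential operators in these variables over $\K_1$. Let $\mathcal I\subset\W$ be the annihilator of $\phi$. Choose a Janet basis of $\mathcal I$ for a ranking compatible with order. The parametric derivatives $\partial^\pi\phi$ form a $\K_1$-basis of $\W\phi$. They are annihilated by all $\partial_{u_\alpha}$ with $|\alpha|\ge2$. Differentiating a shortest linear relation, with one coefficient normalized to 1, shows that they stay independent over $\K_0$.

By the Riquier--Janet theorem \cite{J}, at a generic point the system $\mathcal IY=0$ has a unique analytic solution for any convergent choice of the parametric part of its Taylor series. The system is linear, so the solutions with polynomial data have a common domain (apply Baire's theorem to the Banach space of data with summable coefficients). Let $\g$ be the space of solutions on this domain.

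For $A\in\D^+$ write $A\phi=\sum c_\pi\partial^\pi\phi$. The same reduction modulo $\mathcal I$ gives $AY=\sum c_\pi\partial^\pi Y$ for $Y\in\g$. Finitely many of the $\partial^\pi Y$ can be prescribed at will at the chosen point. Therefore $A\g=0$ if and only if $A\phi=0$, and this remains true when $\K_0$ is extended to the field of any system. Taking $A=D_t-\ell$ shows that $\g$ consists of symmetries. The statement on admissible elements follows as well.

{\em Step 4. Commutativity.} Let $b_1=\sum\nabla_\alpha\phi\otimes D^\alpha\phi\in N\otimes N$. It is the image of $Z\in N\otimes M$ under $\omega\mapsto\phi$. By (\ref{adm}),
\[
(D_t-\ell)b_1=\sum F_{\alpha\beta}D^\alpha\phi\otimes D^\beta\phi .
\]
The right side is symmetric, so the skew part of $b_1$ vanishes by Lemma \ref{tensor}. Expand it in parametric derivatives and evaluate the two factors on $Y_1,Y_2\in\g$. We get
$\sum(\partial_{u_\alpha}Y_1\,D^\alpha Y_2-\partial_{u_\alpha}Y_2\,D^\alpha Y_1)=0$, which says that $Y_1$ and $Y_2$ commute. $\Box$

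\medskip
We now prove Theorem \ref{main}. The link with B\"acklund transformations is the following.

\begin{lemma}\label{link}
For any B\"acklund transformation, the class of $\omega$ in $(\Omega/\tilde M)^\flat$ is admissible. If the second equation is linear, the class of $\omega$ in $\Omega^\flat$ is admissible.
\end{lemma}

{\em Proof.} Put $E=D_t-\ell$, and let $\tilde E$ be the linearization of the second equation. Since $\tilde D_t-D_t$ and $\tilde D_j$ lie in $\D$, we have $\tilde E=D_t-\tilde\ell$ with $\tilde\ell\in\D$. Take a relation $A\omega=B\tilde\omega\neq0$ and put $T=B^{-1}A\in\Psi$. Taking common multiples shows that any other relation $A_1\omega=B_1\tilde\omega$ has $A_1=B_1T$. Apply this to $(A_t+A\ell)\omega=(B_t+B\tilde\ell)\tilde\omega$. The result is $T_t+T\ell=\tilde\ell T$, that is,
\begin{equation}\label{conj}
E=T^{-1}\tilde ET .
\end{equation}

Let $\dv$ act on the coefficients of operators written in $D_t,D_i$, and $\tilde\dv$ on those of operators written in $\tilde D_t,\tilde D_j$. Thus $\dv\tilde E=\dv\circ\tilde E-\tilde E\circ\dv$, and likewise for $\tilde\dv$. On functions, $\dv=\tilde\dv+V$ with $V=\sum\dv\tilde x^j\,\tilde D_j$. Hence $\dv\tilde E=\tilde\dv\tilde E+[V,\tilde E]$. Also $\dv E=-\ell'\omega$, since $F_{\alpha\beta}=F_{\beta\alpha}$. Applying $\dv$ to (\ref{conj}) now gives, in $\Psi(\Omega)$,
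\[
\ell'\omega=\delta\left(T^{-1}VT-T^{-1}\dv T\right)-T^{-1}(\tilde\dv\tilde E)\,T .
\]
The coefficients of $\tilde\dv\tilde E$ lie in $\tilde M$, and they vanish if the second equation is linear. It remains to use the observation after Lemma \ref{kill}. $\Box$

\medskip\noindent
{\bf Part (a).} If $\g=0$, take $\h=0$ and the identity transformation. Otherwise choose $0\neq Y_0\in\g$ and treat $t$ as a parameter. Darboux's theorem, applied to the contact form divided by $Y_0$, gives contact coordinates in which $Y_0=1$. The elements of $\g$ are then independent of $u$, and they Poisson commute as functions of $(x,\partial u)$. By the Carath\'eodory--Jacobi--Lie theorem, a maximal functionally independent set of them can be included among the $x$-coordinates of a new canonical chart. This change lifts to a contact transformation preserving the contact form. The new $x$ serve as independent variables near a generic 2-jet. Now $\g$ is a space $\h$ of functions of $t,x$.

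A contact transformation multiplies $\omega$ and all generating functions by one and the same factor. We multiply the admissible elements by it too. Their degrees and the conclusion of Proposition \ref{prop} are preserved.

For $h\in\h$ the identity $h_t=\ell h$ gives $F[u+h]=F[u]+h_t$ and
\begin{equation}\label{hess}
\sum_\alpha F_{\alpha\beta}\,\partial^\alpha h=0\quad\mbox{for all }\beta .
\end{equation}
Let $L_0$ be $\ell$ with the $u_\alpha$ frozen at constant values. Let $L_1,\dots,L_r$ be a basis of the operators of order at most $n$, with coefficients depending on $t,x$, which annihilate $\h$. The function $F-L_0u$ is constant along the $n$-jets of elements of $\h$, which gives (\ref{nf}).

By Lemma \ref{link}, a transformation of degree $k$ yields an admissible element $\varphi$ of degree $k$. By Proposition \ref{prop}, the spatial $s$-jets of $\h$ have generic rank at least $\dim\D_s\varphi$. Now apply (\ref{hilb}).

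\medskip\noindent
{\bf Part (b).} We use the new variables. The module $\Omega\subset\Psi$ is torsion free of rank one. So $N=\Omega/\tilde M$ is torsion, and it is clean by Lemma \ref{refl}(b). Let $\varphi\in N$ be the class of $\omega$, and $I\subset\D$ its annihilator. By (\ref{hess}), Lemma \ref{link} and Proposition \ref{prop}, $\ell'\varphi=0$. Lemmas \ref{conn} and \ref{kill} give $\nabla\varphi=0$, so by (\ref{nabla})
\begin{equation}\label{const}
\sum D^\alpha\varphi\otimes\dv a_\alpha=0\quad\mbox{for every }\ \sum a_\alpha D^\alpha\in I .
\end{equation}
Choose a $\K$-basis of $\D\varphi$ among the $D^\alpha\varphi$, and express the remaining $D^\beta\varphi$ through it. These relations span $I$. By (\ref{const}) their coefficients are annihilated by $\dv$, so they depend on $t,x$ only. Finitely many of the relations, $\Lambda_j$, generate $I$.

Let $w=\Lambda_ju$. Then $\vartheta=\dv w=\Lambda_j\omega$ equals $C\tilde\omega$ for some $C=\sum c_\alpha\tilde D^\alpha\ne0$. Let $\zeta$ be any vector field annihilating $t,\tilde x$ and all $\tilde D^\alpha v$. Contract the identity $d\vartheta=dt\wedge D_t\vartheta+\sum dx^i\wedge D_i\vartheta$ with $\zeta$:
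\[
\sum\zeta(c_\alpha)\tilde D^\alpha\tilde\omega=\sum\zeta(x^i)\,D_iC\,\tilde\omega .
\]
The operator on the left has order at most $\ord C$, so all $\zeta(x^i)$ vanish. Then $\vartheta(\zeta)=0$ gives $\zeta(w)=0$. Thus $dx^i$ and $dw$ are finite combinations of $dt$, $d\tilde x^j$ and $d\tilde D^\alpha v$, which proves (\ref{bt}). The differential of any other relation between the jets of $u$ and $v$ gives an element of $I$, so it follows from (\ref{bt}) and its total derivatives.

\medskip\noindent
{\bf Part (c).} It suffices to find an admissible element of degree greater than $n$. No nonzero operator of order at most $n$ annihilates such an element, so then $r=0$ in (\ref{nf}). In cases (i) and (ii) Lemma \ref{link} provides one.

In case (iii) take the system with coordinates $t,x,u_\alpha,\psi^a_\alpha$. The module $N=\Omega/\D\,\dv u$ is free over $\D$, with basis $e^a=\dv\psi^a$. The class $\varphi$ of $\dv\tilde u$ is nonzero, so $\deg\varphi=\infty$ and $\tilde u$ is a generic solution. From here on $\ell$ and $F_{\alpha\beta}$ are evaluated at $\tilde u$. Define $\sigma:N\to N\otimes N$ by $\sigma(fD^\alpha e^a)=D^\alpha e^a\otimes\dv f$. This map commutes with the $D_i$. It commutes with $D_t$ because $\dv$ of each coefficient of ${\bf A}[u]$ is zero in $N$. Applying it to $D_t\varphi=\ell\varphi$ gives
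\begin{equation}\label{second}
(D_t-\ell)\,\sigma\varphi=\sum F_{\alpha\beta}D^\alpha\varphi\otimes D^\beta\varphi .
\end{equation}
By Lemmas \ref{refl}(b) and \ref{tensor}, $\sigma\varphi$ vanishes in $N\otimes(N/\D\varphi)$. So it lies in $N\otimes\D\varphi\cong N[D]$, and (\ref{second}) says that $\varphi$ is admissible. $\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{cor}.} Suppose first that $\tilde\omega$ is a multiple of $\omega$ by a function. Modulo $dt$ the two forms define one Pfaff equation. Its characteristic system is spanned by the differentials of $x,u,\partial u$, and equally by those of $\tilde x,v,\partial v$. So the transformation is a contact one.

In (a) we have $I=\D A$. Divide $A$ by one of its leading coefficients to obtain $\Lambda$. The other $D^\alpha\varphi$ with $|\alpha|\le\ord A$ are independent, so by (\ref{const}) the coefficients of $\Lambda$ depend on $t,x$ only. Now $\tilde\omega$ is proportional to $\dv(\Lambda u)$, and the first paragraph applies with $\Lambda u$ in place of $u$. The bound is Theorem \ref{main}(c).

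In (b) the second equation is also nondegenerate, since $\tilde\ell$ has symbol $P$ by (\ref{conj}). By Theorem \ref{main}(a) the degree is zero in both directions. The modules $\Omega/\tilde M$ and $\Omega/M$ are clean, so $M=\tilde M$, and $\tilde\omega$ is proportional to $\omega$. $\Box$

\medskip\noindent
{\em Remark.} The transformations above preserve time, and the equations are scalar and local. Nonlocal equations such as KP are not covered. Nor is the case $d=2$, where $(*)$ fails.

\subsection*{4. Some examples}

{\bf Example 4.1.} Return to (\ref{ryy}) and put $\theta=e^{-u}$. Then
\[
\theta_t-p(\partial)\theta=-\theta\left(u_t+Q(\partial u)-p(\partial)u\right),
\]
so (\ref{ryy}) is linearizable for all values of the parameters. The equation for $\psi$ says that $\chi=\theta\psi$ also solves $\chi_t=p(\partial)\chi$. Since $\partial_x-u_x=\theta^{-1}\partial_x\,\theta$, and similarly in $y,z$, formula (\ref{rule}) is $\tilde u=-\log\partial^\alpha\chi$. The product formula in the Corollary of \cite{RYY} does not hold in general. For $u=0$, the product of the solutions $x+\rho t$ and $y+\mu t$ is sent by $\partial_t-p(\partial)$ to $-b_1$.

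Let $a_2b_1\ne0$. {\em The differential functions of $u$ and of solutions $\psi_1,\dots,\psi_m$ of the auxiliary equation which solve (\ref{ryy}) are exactly
\begin{equation}\label{all}
\tilde u=-\log\Big(h+\sum_{a=0}^mS_a(e^{-u}\psi_a)\Big),\qquad\psi_0=1,
\end{equation}
where $h$ is a fixed solution of $h_t=p(\partial)h$ and each $S_a$ is a polynomial in the six operators $\partial_i$ and $x^i+t\,p_{\xi_i}(\partial)$.} This is the analog of the known description of the symmetries of the heat equation \cite{SS}, \cite{KP}, \cite{An}.

To prove it, write $e^{-\tilde u}$ through the jets of $\chi_a=\theta\psi_a$. The computation leading to (\ref{second}) shows that its second differential in these jets solves $D_tb=p(D)b$. By Lemma \ref{tensor} it vanishes. Hence $e^{-\tilde u}=h+\sum S_a\chi_a$, where $h_t=p(\partial)h$ and each linear operator $S=S_a$ satisfies $S_t=[p(\partial),S]$. The six operators satisfy this equation, and so do polynomials in them.

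Conversely, the symbol $s$ of such an $S$ obeys $\sum Q_{\xi_i}s_{x^i}=0$. It is a Killing tensor of a flat metric, hence polynomial in $x$ \cite{T}. The $x$-derivatives of $S$ satisfy the same equation as $S$, so induction on the order shows that all coefficients of $S$ are polynomial in $x$. At a fixed time, $S$ thus coincides with a polynomial in the six operators. By the equation all $t$-derivatives of the difference vanish at that time, so the difference is zero.

\medskip\noindent
{\bf Example 4.2.} The bound $k\le n$ is attained for all $n\ge2$ and $d\ge3$. Let $L=\sum\partial_i^n$. The substitution $v=Lu$ has degree $n$, and takes the nondegenerate equation $u_t=(Lu)^2$ to $v_t=L(v^2)$. For $n=2$ this is the familiar passage to the porous medium equation.

Suppose the equation for $u$ were contact linearizable. Then $\omega\in M$ would be admissible by Lemma \ref{link}. The terms of degree $n$ in (\ref{adm}) give $2(L\omega)L(\xi)=-H\sum z^i\xi_i$ with $z^i\in M$. Keep the highest derivatives of $\omega$ and replace $D^\beta\omega$ by $\eta^\beta$. It follows that $\sum\eta_i\xi_i^{n-1}$ divides $L(\eta)L(\xi)$. Taking for $\xi,\eta$ two different basis vectors shows that this is false.

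\medskip\noindent
{\bf Example 4.3.} Consider the anisotropic potential Burgers equation
\[
u_t=Q(\partial)u+Q_1(\partial u),\qquad d\ge3,
\]
where $Q,Q_1$ are now arbitrary constant quadratic forms with $\det Q\ne0$. If $Q_1=cQ$, it is linearizable as in Example 4.1. Suppose instead that $Q_1-cQ$ has rank at least two for every complex $c$, as for $u_t=\Delta u+u_x^2+2u_y^2+3u_z^2$.

For an admissible $\varphi$ the operator $\ell'\varphi$ has order at most one, so $Z=z^0$ by Lemma \ref{kill}. The first order terms of (\ref{adm}) give $D_iz^0=-\sum_j C_{ij}D_j\varphi$, where $C=Q^{-1}Q_1$. By cross-differentiation, $\varphi$ is annihilated by operators with the symbols $\xi_i(C\xi)_j-\xi_j(C\xi)_i$. Their common zeros form the eigenspaces of $C$, which have codimension at least two. So $\varphi$ is thin, and $\varphi=0$.

Such an equation therefore has no B\"acklund transformation of positive degree, none to a linear equation, and no rule of the type (\ref{rule}). As in the proof of Corollary \ref{cor}(b), its irreducible auto-B\"acklund transformations are contact symmetries.

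\end{document}
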